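\documentclass{article}
\usepackage[left=3cm, top=2cm, right=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=black,linkcolor=black}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem*{relines}{Theorem \ref{thm:lines}}
\newtheorem*{reundec}{Theorem \ref{thm:undec}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}
\begin{center}
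{\LARGE\bf Common overlattices, line fins and undecidability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Shepherd found two free uniform lattices in the automorphism group of a tree with fins that cannot be conjugated into a common uniform lattice, and asked when this happens. For every $d\geq3$ we give an example with infinitely many such lattices in which the tree is $d$-regular and the fins are bi-infinite lines. For $d\geq10$ we show that no algorithm can tell whether a $d$-regular tree with line fins has such a pair of lattices. For vertex transitive universal groups we give an exact criterion, prove that it is also undecidable, and show that the smallest degree of a counter-example is $10$.
\end{abstract}

\textbf{Keywords} trees with fins, uniform lattices, universal groups, undecidability
\medskip

\textbf{Mathematics Subject Classification} 20F65 (Primary) 20E08, 20F10, 22D05 (Secondary)
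\tableofcontents

\bigskip
\section{Introduction}

Our starting point is a conjugacy theorem of Bass and Kulkarni.

\begin{thm}\label{thm:BK}\cite[Theorem 4.7]{BK}
If a tree $T$ covers a finite graph, then all the free uniform lattices in $\Aut(T)$ can be conjugated into one uniform lattice $\La<\Aut(T)$.
\end{thm}

We call a uniform lattice with this property a \emph{Bass--Kulkarni lattice}. A \emph{common overlattice} of two lattices is a uniform lattice that contains a conjugate of each. Theorem \ref{thm:BK} implies Leighton's Theorem on common finite covers of graphs \cite{Leighton}. Leighton's Theorem remains true for graphs with fins \cite{Woodhouse,BS}, but Shepherd showed that Theorem \ref{thm:BK} does not.

\begin{thm}\label{thm:Shepherd}\cite[Theorem 1.3]{Shepherd}
For some locally finite tree with fins $\bfX$, the group $\Aut(\bfX)$ contains two free uniform lattices with no common overlattice.
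\end{thm}

The underlying tree of Shepherd's example is a subdivision of the $240$-regular tree, and its fins are finite trees. It therefore lies outside the original setting of \cite{Woodhouse,SW}, where every fin is a bi-infinite line. Our first theorem strengthens Theorem \ref{thm:Shepherd} in three ways: the fins are lines, the tree is any regular tree of degree at least $3$, and the pair of lattices becomes an infinite family.

\begin{thm}\label{thm:lines}
For every $d\geq3$ there is a $d$-regular tree with line fins $\bfX$ and an infinite sequence of free uniform lattices in $\Aut(\bfX)$, no two of which have a common overlattice.
\end{thm}

Shepherd asked for which trees with fins every two free uniform lattices have a common overlattice, and for which there is a Bass--Kulkarni lattice \cite[Question 1.6]{Shepherd}. Our main theorem says that neither class has an effective description, even if the tree is fixed and the fins are lines.

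\begin{thm}\label{thm:undec}
Fix $d\geq10$. Consider finite graphs with fins whose universal cover $\bfX$ is a $d$-regular tree with line fins. Neither of the following properties can be decided by an algorithm that takes such a graph as input.
\begin{enumerate}
\item Every two free uniform lattices in $\Aut(\bfX)$ have a common overlattice.
\item $\Aut(\bfX)$ has a Bass--Kulkarni lattice.
\end{enumerate}
\end{thm}

As in \cite{Shepherd}, we first work with the universal groups $U^{(l)}(F)$. These generalise the groups of Burger and Mozes \cite{BM}, and they are the vertex transitive case of the groups of Reid and Smith \cite{RS}. Such a group is specified by a finite permutation group $F$ and an involution $\tau$ of its set of orbits. Shepherd asked the same two questions for these groups. We show that here the two questions have the same answer, which can be stated in terms of finite groups and finite graphs (see Definition \ref{defn:refine} for the terminology).

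\begin{thm}\label{thm:criterion}
Let $U=U^{(l)}(F)$ be a universal group that contains a uniform lattice, where $l$ is a $\tau$-legal labelling. The following are equivalent.
\begin{enumerate}
\item\label{it:single} $U$ has a Bass--Kulkarni lattice.
\item\label{it:pair} Every two free uniform lattices in $U$ have a common overlattice.
\item\label{it:seq} Every infinite sequence of free uniform lattices in $U$ has two terms with a common overlattice.
\item\label{it:refine} $(F,\tau)$ has a realisable refinement to which every finite $\tau$-legally labelled graph reduces.
\end{enumerate}
\end{thm}

Condition \ref{it:refine} holds trivially when $\tau$ is the identity, which recovers \cite[Theorem 1.5]{Shepherd}. It cannot be replaced by a decidable condition, and there is not even a computable bound on the index of the smallest common overlattice (Theorem \ref{thm:univundec}). The criterion is nevertheless usable. The counter-example in \cite[Theorem 3.14]{Shepherd} has degree $240$, and we find exactly which degrees are possible.

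\begin{thm}\label{thm:ten}
If $3\leq n\leq9$, then every universal group of the $n$-regular tree that contains a uniform lattice has a Bass--Kulkarni lattice. If $n\geq10$, then some universal group of the $n$-regular tree contains infinitely many free uniform lattices, no two of which have a common overlattice.
\end{thm}

The undecidability comes from a problem about finite groups. Given a finite group $F$ and some pairs of subgroups of $F$, is there a finite group surjecting to $F$ in which the two members of each pair have isomorphic preimages? For one pair this is closely related to the compatibility problem for the in- and out-local actions of arc-transitive digraphs \cite{GGLV,DV}. We prove that the problem is undecidable when many pairs are allowed, starting from a theorem of Slobodskoi \cite{Slobodskoi}. The difficulty is that we have no control over the kernel or the isomorphisms. We use a Sylow subgroup to extract a weighted graph from the kernel, and a spectral argument then finds a Cayley graph among its vertices.

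Our results leave the following open.

\begin{que}
Does Theorem \ref{thm:undec} hold for $3\leq d\leq9$? Are its two properties equivalent for all uniform trees with fins, or for the groups of \cite{RS} that are not vertex transitive?
\end{que}

Section \ref{sec:prelim} fixes notation. Theorems \ref{thm:criterion} and \ref{thm:ten} are proved in Section \ref{sec:universal}, and undecidability for universal groups is proved in Section \ref{sec:undec}. In Section \ref{sec:fins} we encode universal groups by line fins and deduce Theorems \ref{thm:lines} and \ref{thm:undec}.

\bigskip
\section{Preliminaries}\label{sec:prelim}

\begin{defn}(Graphs and lattices)\\
Graphs may have loops and multiple edges. A graph $X$ has vertex set $VX$ and oriented edge set $EX$. The inverse of an edge $e$ is $\bar e\neq e$, and $E(x)$ is the set of edges that start at $x$.

Let $G$ be a group of automorphisms of a locally finite tree or tree with fins. A \emph{uniform lattice} in $G$ is a subgroup acting properly and cocompactly. It is \emph{free} if it acts freely, or equivalently if it is torsion-free. When we speak of common overlattices and Bass--Kulkarni lattices in $G$, all lattices and all conjugating elements belong to $G$.
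\end{defn}

\begin{defn}(Paired groups and labellings)\\
A \emph{paired group} $(F,\tau)$ of \emph{degree} $n\geq3$ consists of a group $F<\Sym(\Omega)$, where $|\Omega|=n$, and a permutation $\tau$ of the set of $F$-orbits such that $\tau^2=1$ and $|\tau O|=|O|$ for each orbit $O$. We call $O$ \emph{self-paired} if $\tau O=O$.

A \emph{$\tau$-legal labelling} of an $n$-regular graph $X$ is a map $l:EX\to\Omega$ such that each restriction $l_x:E(x)\to\Omega$ is bijective, and such that $l(e)\in O$ implies $l(\bar e)\in\tau O$. The orbit containing $l(e)$ is the \emph{type} of $e$. An \emph{$F$-relabelling} of $l$ is a labelling $l'$ with $l'_x\in F\circ l_x$ for all $x\in VX$. It is again $\tau$-legal.
\end{defn}

\begin{defn}(Universal groups)\\
For a $\tau$-legal labelling $l$ of the $n$-regular tree $T$, put
$$U^{(l)}(F)=\{g\in\Aut(T)\mid l_{gx}\circ g\circ l_x^{-1}\in F\text{ for all }x\in VT\}.$$
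Thus $g\in U^{(l)}(F)$ if and only if $l\circ g$ is an $F$-relabelling of $l$. The group is unchanged if $l$ is replaced by an $F$-relabelling.
\end{defn}

The condition $|\tau O|=|O|$ is not part of the definition in \cite{Shepherd}, but it is equivalent to $U^{(l)}(F)$ containing a uniform lattice \cite[Proposition 3.9]{Shepherd}. We will use one more result from that paper.

\begin{lem}\label{lem:ll}\cite[Lemma 3.7]{Shepherd}
If $l,l'$ are $\tau$-legal labellings of $T$, then $l'\circ g$ is an $F$-relabelling of $l$ for some $g\in\Aut(T)$.
\end{lem}

\begin{defn}(Graphs representing lattices)\\
A finite connected $\tau$-legally labelled graph $X$ \emph{represents} $\G<U^{(l)}(F)$ if $\G$ is the deck group of a covering $T\to X$ under which the labelling of $X$ lifts to an $F$-relabelling of $l$.
\end{defn}

By Lemma \ref{lem:ll}, every such $X$ represents a free uniform lattice, and it then represents all the $U^{(l)}(F)$-conjugates of that lattice. Conversely, a free uniform lattice $\G$ is represented by $\G\backslash T$, labelled by using $l$ at one lift of each vertex.

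\bigskip
\section{Universal groups}\label{sec:universal}

In this section $(F,\tau)$ is a paired group of degree $n$, $l$ is a $\tau$-legal labelling of the $n$-regular tree $T$, and $U=U^{(l)}(F)$. Labelled graphs are $\tau$-legally labelled.

\begin{defn}(Refinements and realisations)\label{defn:refine}\\
A \emph{refinement} of $(F,\tau)$ is a paired group $(F',\tau')$ with $F'<F$, such that $\tau'O'\subset\tau O$ whenever an $F'$-orbit $O'$ lies in an $F$-orbit $O$. A labelled graph \emph{reduces} to $(F',\tau')$ if its labelling has a $\tau'$-legal $F$-relabelling.

A \emph{realisation} of $(F,\tau)$ is a surjective homomorphism $H\to F$, with $H$ finite, such that the stabilisers $H_\omega$ and $H_{\omega'}$ are isomorphic whenever $O$ is an orbit, $\omega\in O$ and $\omega'\in\tau O$. If a realisation exists we call $(F,\tau)$ \emph{realisable}.
\end{defn}

The condition on stabilisers is automatic when $O$ and $\tau O$ are isomorphic $F$-sets, and in particular when $O$ is self-paired. The next two lemmas pass between vertex transitive lattices and realisable refinements. Compare \cite[Proposition 3.4]{Shepherd}, and \cite[Theorem 3.1]{GGLV} for a single pair of orbits.

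\begin{lem}\label{lem:down}
Let $\La<U$ be a vertex transitive uniform lattice and let $x\in VT$. There is a refinement $(F',\tau')$, with a realisation $\La_x\to F'$, such that every graph representing a subgroup of $\La$ reduces to $(F',\tau')$.
\end{lem}
\begin{proof}
Let $F'$ be the image of $\La_x$ under $\lambda\mapsto l_x\circ\lambda\circ l_x^{-1}$. For each $y\in VT$ choose $\lambda_y\in\La$ with $\lambda_yy=x$, and put $k_y=l_x\circ\lambda_y|_{E(y)}$. Then $k$ is an $F$-relabelling of $l$, and the $\La$-orbits in $ET$ are the $k$-preimages of the $F'$-orbits. Edge inversion therefore induces an involution $\tau'$ of the set of $F'$-orbits. It does not depend on the $\lambda_y$, and $k$ is $\tau'$-legal.

If $e,e'\in E(x)$ and $e'\in\La\bar e$, then $\La_e$ and $\La_{e'}$ are conjugate in $\La$. So $\tau'$ preserves the sizes of orbits, and $\La_x\to F'$ is a realisation of the refinement $(F',\tau')$. If $X$ represents $\G<\La$, choose the $\lambda_y$ so that $\lambda_{\gamma y}=\lambda_y\gamma^{-1}$ for $\gamma\in\G$. Then $k$ descends to the required relabelling of $X$.
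\end{proof}

\begin{lem}\label{lem:up}
Let $(F',\tau')$ be a realisable refinement of $(F,\tau)$. There is a uniform lattice $\La<U$ that contains a conjugate of every lattice represented by a graph that reduces to $(F',\tau')$.
\end{lem}
\begin{proof}
Let $H\to F'$ be a realisation, and for each $F'$-orbit $O$ let $H_O$ be the stabiliser of some point of $O$. Form a graph of groups with a central vertex group $H$. For each unordered pair $O\neq\tau'O$ attach a loop that identifies $H_O$ with $H_{\tau'O}$. For each $O=\tau'O$ attach an edge with group $H_O$ leading to a new vertex with group $H_O\times C_2$. In the Bass--Serre tree, regard the vertices of this last kind as midpoints of edges. We obtain an $n$-regular tree, which we identify with $T$, and the fundamental group maps onto a vertex transitive uniform lattice $\La<\Aut(T)$.

At a vertex $x$ with stabiliser $H$ there is an $H$-equivariant bijection $E(x)\to\Omega$. Transport it to the other vertices by elements of $\La$, as in Lemma \ref{lem:down}. This gives a $\tau'$-legal labelling $k$ such that $\La<U^{(k)}(F')$, and such that the $\La$-orbits in $ET$ are the $k$-preimages of the $F'$-orbits. As $k$ is also $\tau$-legal, Lemma \ref{lem:ll} lets us assume that it is an $F$-relabelling of $l$. Then $\La<U^{(k)}(F')<U$.

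Let $\G$ be represented by a graph that reduces to $(F',\tau')$, so $\G$ preserves a $\tau'$-legal $F$-relabelling $k'$ of $l$. By Lemma \ref{lem:ll} for $(F',\tau')$, some $k'\circ g$ is an $F'$-relabelling of $k$. Then $g\in U$ and $g^{-1}\G g<U^{(k)}(F')$. So we may assume that each $\G$-orbit of edges lies in a $\La$-orbit.

We finish with a standard argument (compare \cite{BK} and the proof of \cite[Theorem 1.5]{Shepherd}). Let $Y\subset T$ be a subtree with exactly one vertex in each $\G$-orbit. The edges leaving $Y$ can be listed as $e_1,e_1',\dots,e_r,e_r'$, where $\bar e_j=\gamma_je_j'$ for a free basis $\gamma_1,\dots,\gamma_r$ of $\G$. Choose a homomorphism $\theta:\G\to\La$ with $\theta(\gamma_j)e_j'=\bar e_j$ for all $j$, and put
$$h(\gamma y)=\theta(\gamma)y,\qquad h(\gamma e)=\theta(\gamma)e\qquad(\gamma\in\G,\ y\in VY,\ e\in E(y)).$$
The map $h$ commutes with edge inversion. This is clear on translates of edges of $Y$, and for the other edges $h(\gamma\bar e_j)=\theta(\gamma\gamma_j)e_j'=\theta(\gamma)\bar e_j$. So $h:T\to T$ is a graph morphism that agrees on $E(\gamma y)$ with $\theta(\gamma)\gamma^{-1}\in U$. Hence it is a covering, so an automorphism, and it lies in $U$. Finally $h\gamma h^{-1}=\theta(\gamma)\in\La$ for all $\gamma\in\G$.
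\end{proof}

The next lemma isolates the device used in \cite[Theorem 3.14]{Shepherd}. Suppose that $O=\{\omega_j\mid j\in\mathbb Z/m\}$ is an orbit of size $m$ with $\tau O\neq O$, and that $\beta:O\to\tau O$ is an $F$-equivariant bijection. Call a vertex of a labelled graph \emph{straight} if, for every $j$, it carries a loop labelled $\omega_j$ whose inverse is labelled $\beta\omega_j$. Call it \emph{twisted} if the inverse is labelled $\beta\omega_{j+1}$ instead. There is always a finite labelled graph with one vertex of each kind: let all edges of the other types join the two vertices.

\begin{lem}\label{lem:twist}
If a labelled graph, not necessarily connected, has a straight vertex and a twisted vertex and reduces to $(F',\tau')$, then $F'$ is transitive on $O$.
\end{lem}
\begin{proof}
A straight vertex stays straight after $F$-relabelling, so $\beta\omega\in\tau'(F'\omega)$ for all $\omega\in O$. If the twisted vertex is relabelled by $f\in F$, then also $\beta f\omega_{j+1}\in\tau'(F'f\omega_j)$. Hence $F'f\omega_{j+1}=F'f\omega_j$ for all $j$.
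\end{proof}

We can now prove the criterion.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Lemma \ref{lem:up} gives \ref{it:refine}$\Rightarrow$\ref{it:single}, and \ref{it:single}$\Rightarrow$\ref{it:pair}$\Rightarrow$\ref{it:seq} is immediate. Suppose that \ref{it:refine} fails. We will show that \ref{it:seq} fails.

List the realisable refinements as $(F_j,\tau_j)$ for $1\leq j\leq m$, and choose a finite connected labelled graph $X_j$ that does not reduce to $(F_j,\tau_j)$. Every labelled graph reduces to $(F,\tau)$, so $(F,\tau)$ is not realisable, and hence there is an orbit $O\neq\tau O$. In a finite labelled graph each vertex has $|O|$ incoming and $|O|$ outgoing edges of type $O$, so each such edge lies on a directed cycle of such edges.

Given finite connected labelled graphs $Z_i$, $i\in\mathbb Z/s$, we \emph{splice} them as follows. Cut one edge $e_i$ of type $O$ in each $Z_i$ at its midpoint, and glue the first half of $e_i$ to the second half of $e_{i+1}$, keeping the labels at all vertices. The result $Z$ is a connected labelled graph.

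We claim that if $Z$ reduces to $(F',\tau')$ then so does each $Z_i$. Indeed, take a $\tau'$-legal $F$-relabelling of $Z$ and use it at the vertices of $Z_i$. For each $F'$-orbit $O'\subset O$, the graph $Z_i$ then has equally many edges labelled in $O'$ and in $\tau'O'$, because $|O'|=|\tau'O'|$. Apart from $e_i$ and $\bar e_i$, these edges are matched by inversion. So $e_i$ is labelled in $O'$ if and only if $\bar e_i$ is labelled in $\tau'O'$, which proves the claim. By Lemma \ref{lem:down}, if all the $X_j$ occur among the $Z_i$, then no lattice represented by $Z$ lies in a vertex transitive uniform lattice.

It now suffices to find infinitely many such splices for which any common overlattice of two of them would be vertex transitive. Suppose that $Z$ and $Z'$ represent subgroups $\G$ and $\G'$ of a uniform lattice $\La$. A vertex orbit $\La v$ splits into $|\La:\G|/|\La_v|$ orbits of $\G$. So the proportion $\rho(v)$ of $VZ$ covered by $\La v$ depends only on $\La$ and $v$, and it is the same for $Z'$. Therefore
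\begin{equation}\label{gcd}
\rho(v)\gcd(|VZ|,|VZ'|)\in\mathbb Z.
\end{equation}

If no orbit is self-paired, then there is a labelled graph with one vertex. For each large prime $p$, splice $X_1,\dots,X_m$ with copies of it to get a graph $Z^p$ with $p$ vertices. For two distinct primes, (\ref{gcd}) gives $\rho(v)=1$, as required.

If some orbit is self-paired, let $\Theta$ be a labelled graph with two vertices and no loops. Let $\Theta_0$ be a labelled graph with two vertices whose loops are exactly the edges of types $O$ and $\tau O$. Both are connected. For each large prime $p$, splice two copies of each $X_j$, one copy of $\Theta_0$, and enough copies of $\Theta$ to get a graph $Z^p$ with $2p$ vertices. Splicing merges directed cycles through the cut edges into one directed cycle $C$ of type $O$. This visits every vertex of every copy of $\Theta$, so it visits more than half of $VZ^p$ when $p$ is large.

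Take $Z=Z^p$ and $Z'=Z^{p'}$ above, with $p\neq p'$. Let $v$ lie over the vertex of $\Theta_0$ in $Z^p$ whose loops were not cut. All edges of type $O$ or $\tau O$ that start at $v$ end in $\La v$, so the same holds at every vertex of $\La v$. Thus the image of $\La v$ in $Z^p$ contains either all or none of the vertices of $C$, and $\rho(v)\neq\frac12$. Again (\ref{gcd}) gives $\rho(v)=1$.
\end{proof}

\begin{cor}\label{cor:regular}
Suppose that $F$ has a regular orbit that is not self-paired. Then the conditions of Theorem \ref{thm:criterion} hold if and only if $(F,\tau)$ is realisable.
\end{cor}
\begin{proof}
The orbit paired with a regular orbit is also regular. By Lemma \ref{lem:twist}, the only refinement to which all finite labelled graphs reduce is $(F,\tau)$ itself.
\end{proof}

The obstruction in \cite{Shepherd} comes from comparing composition factors. To reach the $3$-regular tree we need an obstruction for a $2$-group.

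\begin{exmp}\label{exmp:two}
Let $F=\langle a\rangle\times\langle b\rangle=C_4\times C_2$ act on
$$\Omega=F/\langle a^2\rangle\ \sqcup\ F/\langle b\rangle\ \sqcup\ F/\langle a\rangle\ \sqcup\ F/\langle a^2,b\rangle,$$
and let $\tau$ interchange the first two orbits and the last two. We claim that $(F,\tau)$ is not realisable. Suppose that $\pi:H\to F$ is a realisation, and let $N_k(f)$ count the elements $h\in\pi^{-1}(f)$ with $h^{2^k}=1$. The two isomorphisms between stabilisers give
$$N_k(a^2)=N_k(b)\qquad\text{and}\qquad 2N_k(a)=N_k(b)+N_k(a^2b).$$
A Sylow $2$-subgroup of $H$ surjects to $F$, so there is a least $k$ with $N_k(a^2)>0$, and $k\geq1$. The equations give $N_k(a)>0$. Squaring an element counted by $N_k(a)$ gives $N_{k-1}(a^2)>0$, a contradiction.
\end{exmp}

\begin{proof}[Proof of Theorem \ref{thm:ten}]
First let $n\geq10$ and $F=S_3\times C_3$. Let $F$ act on sets $O_1,O_2$ of size $3$ through $S_3$ and $C_3$ respectively, and on sets $O_3,O_4$ of size $2$ through the sign of $S_3$. Pair $O_1$ with $O_2$ and $O_3$ with $O_4$, and add $n-10$ self-paired fixed points. By Theorem \ref{thm:criterion} it suffices to rule out a refinement $(F',\tau')$ as in \ref{it:refine}. Suppose there is one, with realisation $H\to F'$.

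By Lemma \ref{lem:twist}, $F'$ is transitive on $O_3$, so it induces a transposition on $O_1$. Its orbits on $O_1$ have the same sizes as those on $O_2$, where it is trivial or transitive. So it is transitive on both, and it surjects to both factors of $F$. The factors have no common non-trivial quotient, so $F'=F$. Let $N$ be the number of elements of $2$-power order in $H$ over the identity, and $N'>0$ the number over any one transposition. The point stabilisers in $F$ for $O_1$ and $O_2$ are $C_2\times C_3$ and $S_3$. Their preimages contain $N+N'$ and $N+3N'$ elements of $2$-power order, so they are not isomorphic, a contradiction.

Now let $n\leq9$. We verify \ref{it:refine}. Let $s\leq4$ be the largest size of an orbit that is not self-paired, with $s=0$ if there is none. We use two facts about a free group $\Phi$ of finite rank $r$. Every finite-index subgroup contains a finite-index characteristic subgroup of $\Phi$. Also $\Aut(\Phi)$ surjects to $\mathrm{GL}_r(\mathbb F_2)$, so it is transitive on index $2$ subgroups and on ordered pairs of distinct index $2$ subgroups.

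\emph{Case $s\leq2$.} Take a surjection $\Phi\to F$ and a finite-index characteristic subgroup $K<\Phi$ in its kernel. Then $\Phi/K\to F$ is a realisation of $(F,\tau)$.

\emph{Case $s=3$.} All orbits have size at most $3$, so a Sylow $3$-subgroup $F'<F$ is elementary abelian and is transitive on each orbit of size $3$. There is at most one orbit $O$ of size $2$. Let $\tau'$ interchange its two points, if it exists, and agree with $\tau$ elsewhere. The identity map of $F'$ is a realisation of $(F',\tau')$. In any finite labelled graph the edges of type $O$ form disjoint cycles. Orient these cycles, and relabel at each vertex so that the outgoing edge receives the first point of $O$. The new labelling is $\tau'$-legal.

\emph{Case $s=4$.} There are two orbits of size $4$ and at most one other point. A Sylow $2$-subgroup $F'<F$ has the same orbits, so it is enough to realise $(F',\tau)$. Take a surjection $\Phi\to F'$, and let $A,B<\Phi$ be point stabilisers for the two large orbits. They lie in index $2$ subgroups $A',B'<\Phi$, which are free of the same rank. If we can choose $A'=B'$ then do so. Otherwise $A'\cap B'$ is different from both $A$ and $B$. In either case there is an isomorphism $\alpha:A'\to B'$ that maps $A$ to $B$ and preserves $A'\cap B'$. Let $K$ be a finite-index characteristic subgroup of $A'\cap B'$ that lies in the kernel of $\Phi\to F'$. Then $K$ is normal in $\Phi$ and $\alpha(K)=K$. So $A/K\cong B/K$, and $\Phi/K\to F'$ is a realisation.
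\end{proof}

\bigskip
\section{Undecidability}\label{sec:undec}

In this section we show that realisability is undecidable. We rely on the following theorem of Slobodskoi, as formulated by Bridson and Wilton.

\begin{thm}\label{thm:Slob}\cite{Slobodskoi}, \cite[Theorem 2.1]{BW15}
There is a finitely presented group for which no algorithm decides whether a given word has non-trivial image in some finite quotient.
\end{thm}

\begin{defn}(Partial Cayley graphs)\\
A \emph{partial Cayley graph} is a finite set $D$ with a base point $o$ and injections $p_1,\dots,p_r$ from subsets of $D$ to $D$. We require that each $p_j$ interchanges $o$ with a point $o_j\neq o$, and that every point can be reached from $o$ by applying these maps. It is \emph{developable} if $D$ can be identified with a subset of a finite group in such a way that $o=1$ and $p_j(x)=o_jx$ for all $j$ and all $x\in\dom p_j$.
\end{defn}

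The following is a variant of the results of \cite{BW17}, and is proved by the same method.

\begin{lem}\label{lem:develop}
No algorithm decides whether a partial Cayley graph is developable.
\end{lem}
\begin{proof}
Let $\langle x_1,\dots,x_m\mid R\rangle$ be as in Theorem \ref{thm:Slob}, let $w$ be a word, and put $r=2m$. Substitute $s_{2i-1}s_{2i}$ for $x_i$ and $s_{2i}s_{2i-1}$ for $x_i^{-1}$ in $w$ and $R$, and add the relators $s_1^2,\dots,s_r^2$. Call the results $w'$ and $R'$. Every permutation of a finite set is a product of two permutations of order at most $2$. So $w$ survives in a finite quotient if and only if the $s_j$ can be given values in a finite group for which the words in $R'$ are trivial and $w'$ is not. These words all have even length, so by adding a direct factor $C_2$ we may require the values to be non-trivial.

Consider the set of suffixes of the words in $R'\cup\{w'\}$, including the empty word. List all its quotient sets $D$ on which the partial maps $u\mapsto s_ju$ induce well-defined injections $p_j$, and in which the class $o$ of the empty word contains $R'$ but contains neither $w'$ nor any $s_j$. This is a computable finite list of partial Cayley graphs. Values as above exist if and only if some member of the list is developable.
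\end{proof}

We need two lemmas about permutations of a finite set $\Sigma$. We identify permutations with permutation matrices, write $\delta_x$ for the standard basis vectors of $\mathbb R^\Sigma$, and put $J_{xy}=\delta_x\delta_y^\top+\delta_y\delta_x^\top$. The first lemma gives control over an unknown isomorphism at finitely many points. It is a counting argument in the spirit of \cite{Lovasz}.

\begin{lem}\label{lem:mark}
Let $G<\Sym(\Sigma)$ and $c\in\mathbb R^\Sigma$. Let $p$ be an injection from an $m$-element subset $\{x_1,\dots,x_m\}$ of $\Sigma$ to $\Sigma$. Suppose that $c+\sum_ik_i\delta_{x_i}$ and $c+\sum_ik_i\delta_{p(x_i)}$ are in the same $G$-orbit for every $k\in\{0,\dots,m^2\}^m$. Then some element of $G$ extends $p$.
\end{lem}
\begin{proof}
The function $\Psi(v)=\sum_{g\in G}\prod_{i=1}^mv(gx_i)^i$ on $\mathbb R^\Sigma$ is $G$-invariant. Evaluating it on the two vectors gives two polynomials in $k$ of degree at most $m(m+1)/2\leq m^2$. They agree on $\{0,\dots,m^2\}^m$, so they are equal. The coefficient of $k_1k_2^2\cdots k_m^m$ in the first is the number of $g\in G$ that fix every $x_i$, which is positive. In the second it is the number of $g\in G$ that extend $p$.
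\end{proof}

The second lemma is the key step. It deduces a constraint on every automorphism of a weighted graph from the existence of two particular symmetries. Its proof compares eigenprojections, as in the study of strongly cospectral vertices \cite{GS}.

\begin{lem}\label{lem:spectral}
Let $A$ be a real symmetric matrix indexed by $\Sigma$, and let $x,y,z\in\Sigma$ be distinct. Suppose there are permutations $\sigma$ and $a$ such that:
\begin{enumerate}
\item $\sigma$ commutes with $A-J_{xy}$, fixes $x$, and interchanges $y$ and $z$;
\item $a$ commutes with $A$, fixes $z$, and maps $y$ to $x$.
\end{enumerate}
Then every permutation that commutes with $A$ and fixes $y$ and $z$ also fixes $x$.
\end{lem}
\begin{proof}
Put $\xi=\delta_y-\delta_z$. The first hypothesis gives
$$A\sigma-\sigma A=J_{xy}\sigma-\sigma J_{xy}=\xi\delta_x^\top-\delta_x\xi^\top.$$
Let $\Pi$ be the orthogonal projection onto an eigenspace of $A$. Then $\Pi(A\sigma-\sigma A)\Pi=0$, so
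$$(\Pi\xi)(\Pi\delta_x)^\top=(\Pi\delta_x)(\Pi\xi)^\top.$$
If $\Pi\xi\neq0$, it follows that $\Pi\delta_x$ is a multiple of $\Pi\xi$. If $\Pi\xi=0$, then $\Pi\delta_x=a\Pi\delta_y=a\Pi\delta_z=\Pi\delta_z$. A permutation that commutes with $A$ commutes with $\Pi$. If it fixes $y$ and $z$, then in either case it fixes $\Pi\delta_x$. Summing over the eigenspaces shows that it fixes $\delta_x$.
\end{proof}

We now encode a partial Cayley graph in a paired group. All modules below are finite-dimensional modules over $\mathbb F_3$ for finite $2$-groups, so they are semisimple. An automorphism $\alpha$ of a group $P$ \emph{carries} a module $M$ to a module $M'$ if there is a linear bijection $\phi:M\to M'$ with $\phi(gv)=\alpha(g)\phi(v)$ for all $g\in P$ and $v\in M$. In this case $M\rtimes P\cong M'\rtimes P$.

For a finite set $\Sigma$, take the free product of groups $\langle t_x\rangle\cong C_2$ for $x\in\Sigma$, and let $P(\Sigma)$ be its largest nilpotent quotient of class at most $2$. This is a finite $2$-group, on which $\Sym(\Sigma)$ acts by automorphisms. Let $L(x)$ be the one-dimensional module on which $t_x$ acts by $-1$. For $x\neq y$ let $M(x,y)$ be the two-dimensional module given by
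$$t_x\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad t_y\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
In both cases the other generators act trivially. The two matrices generate a dihedral group of order $8$, and $M(x,y)$ is simple. Conjugation by $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ interchanges the matrices, so $M(x,y)\cong M(y,x)$.

\begin{defn}(The paired group of a partial Cayley graph)\label{defn:FD}\\
Let $(D,o,p_1,\dots,p_r)$ be a partial Cayley graph. Put $\Sigma_0=D\sqcup\{z\}$ and $P_0=P(\Sigma_0)$. Extend each $p_j$ by $p_j(z)=z$, and let $p_0\in\Sym(\Sigma_0)$ be the transposition of $o$ and $z$. Define $P_0$-modules
$$M_0=0,\qquad M_1=\dots=M_r=\bigoplus_{j=1}^rM(o,o_j)^{\oplus2^j}.$$
For each $0\leq i\leq r$ and each function $k:\dom p_i\to\{0,\dots,|\Sigma_0|^2\}$, put
$$V_{i,k}=M_i\oplus\bigoplus_{x\in\dom p_i}L(x)^{\oplus k(x)},\qquad V'_{i,k}=M_i\oplus\bigoplus_{x\in\dom p_i}L(p_i(x))^{\oplus k(x)}.$$
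Let $V$ be the external direct sum of all the $V_{i,k}$ and $V'_{i,k}$, and let $F_D=V\rtimes P_0$. This group acts on the disjoint union of two regular orbits and all the coset spaces
$$F_D/(V_{i,k}\rtimes P_0)\qquad\text{and}\qquad F_D/(V'_{i,k}\rtimes P_0).$$
Let $\tau_D$ interchange the two regular orbits, and interchange the two coset spaces for each $(i,k)$.
\end{defn}

\begin{prop}\label{prop:encode}
The paired group $(F_D,\tau_D)$ is realisable if and only if $D$ is developable.
\end{prop}
\begin{proof}
Suppose that $D$ is developable in a finite group $Q$, so each $o_j\in Q$ has order $2$. Let $P=P(Q\sqcup\{z\})$, which surjects to $P_0$ by killing the extra generators. Put
$$W=\bigoplus_{j=1}^r\ \bigoplus_{\{q,qo_j\}\not\ni1}M(q,qo_j)^{\oplus2^j},$$
where the inner sum is over the non-trivial left cosets of $\langle o_j\rangle$ in $Q$. Then $H=(W\oplus V)\rtimes P$ surjects to $F_D$. The stabilisers that we must compare are $(W\oplus V_{i,k})\rtimes P$ and $(W\oplus V'_{i,k})\rtimes P$.

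Let $a_0$ be the transposition of $1$ and $z$. For $i\geq1$ let $a_i$ fix $z$ and act on $Q$ as left multiplication by $o_i$. Each $a_i$ extends $p_i$ and induces an automorphism of $P$. This automorphism carries $W\oplus M_i$ to itself. Indeed, no summand of $W$ involves $1$ or $z$, while for $i\geq1$ the module $W\oplus M_i$ is the corresponding sum over all left cosets. Hence it carries $W\oplus V_{i,k}$ to $W\oplus V'_{i,k}$, and $H\to F_D$ is a realisation.

Conversely, let $\pi:H\to F_D$ be any realisation. We proceed in three steps.

\emph{Step 1: from groups to modules.}
Let $P$ be a Sylow $2$-subgroup of $\pi^{-1}(P_0)$. It is a Sylow $2$-subgroup of $H$, and $\pi(P)=P_0$. We regard $P_0$-modules as $P$-modules through $\pi$. If $K<H$ is normalised by $P$, take a composition series of $K$ as a group with operators $P$, acting by conjugation. The factors that are $3$-groups are simple $\mathbb F_3P$-modules. Let $[K]$ be their direct sum, which is well defined up to isomorphism by the Jordan--H\"older theorem for groups with operators.

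Put $W=[\ker\pi]$, and consider $K=\pi^{-1}(V_{i,k}\rtimes P_0)$ and $K'=\pi^{-1}(V'_{i,k}\rtimes P_0)$. Using series through $\ker\pi$, we see that $[K]\cong W\oplus V_{i,k}$ and $[K']\cong W\oplus V'_{i,k}$. The groups $K$ and $K'$ are isomorphic, and $P$ is a Sylow subgroup of both, so some isomorphism $K\to K'$ preserves $P$. It maps a $P$-composition series to a $P$-composition series. Its restriction $\alpha_{i,k}\in\Aut(P)$ therefore carries $W\oplus V_{i,k}$ to $W\oplus V'_{i,k}$.

\emph{Step 2: from modules to weighted graphs.}
Let $\Sigma$ be the set of index $2$ subgroups of $P$. We embed $\Sigma_0$ in $\Sigma$ by sending $x$ to the kernel of the action of $P$ on $L(x)$. Say that a simple $P$-module \emph{lies at} $x\in\Sigma$ if its kernel is $x$. Say that it \emph{joins} $x$ and $y$ if the quotient of $P$ by its kernel is dihedral of order $8$, and $x,y$ are the preimages of the two Klein four-subgroups. These notions are $\Aut(P)$-equivariant. For $x,y\in\Sigma_0$, the module $L(x)$ lies at $x$, and $M(x,y)$ joins $x$ and $y$.

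Let $c(x)$ be the number of simple summands of $W$ that lie at $x$, and let $B(x,y)$ be the number that join $x$ and $y$, counted with multiplicity. Then $B$ is a symmetric matrix, and so is
$$A=B+\sum_{j=1}^r2^jJ_{oo_j}.$$
The permutation of $\Sigma$ induced by $\alpha_{i,k}$ commutes with $B$ if $i=0$, and with $A$ if $i\geq1$. It maps $c+\sum_xk(x)\delta_x$ to $c+\sum_xk(x)\delta_{p_i(x)}$. Apply Lemma \ref{lem:mark} to the group of permutations commuting with $B$, and to the group of those commuting with $A$. We obtain permutations $a_0,\dots,a_r$ of $\Sigma$ that extend $p_0,\dots,p_r$, such that $a_0$ commutes with $B$ and the others commute with $A$.

\emph{Step 3: from weighted graphs to a Cayley graph.}
Put $\kappa=A(z,o)$. Using $a_0$ and then $a_j$, we find that for each $j\geq1$
$$B(o,o_j)=B(z,o_j)=A(z,o_j)=A(z,o)=\kappa.$$
So $A(o,o_j)=\kappa+w_j$, where $w_j$ is the sum of the $2^i$ with $o_i=o_j$. The $w_j$ are positive, and $w_i=w_j$ only if $o_i=o_j$. Let $A_j$ and $B_j$ be the $\{0,1\}$-matrices that record which entries of $A$ and $B$ are equal to $\kappa+w_j$. As $A$ and $B$ agree away from the pairs $\{o,o_i\}$, we have $B_j=A_j-J_{oo_j}$.

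The permutation $a_0$ commutes with $B_j$. The group $G=\langle a_1,\dots,a_r\rangle$ commutes with $A_j$ and fixes $z$. Apply Lemma \ref{lem:spectral} to $A_j$, with $x=o_j$, $y=o$, $\sigma=a_0$ and $a=a_j$. It gives
$$G_o\subset G_{o_j}=a_jG_oa_j^{-1}.$$
This holds for all $j$ and $G$ is finite, so $G_o$ is normal in $G$. The orbit $Go$ contains $D$, and identifying it with the group $G/G_o$ shows that $D$ is developable.
\end{proof}

\begin{thm}\label{thm:univundec}
No algorithm decides whether a given paired group satisfies the conditions of Theorem \ref{thm:criterion}. Moreover, no computable function $b$ has the following property: if two vertex transitive free uniform lattices in a universal group of degree $n$ have a common overlattice, then they have one in which their conjugates have index at most $b(n)$.
\end{thm}
\begin{proof}
The first statement follows from Lemma \ref{lem:develop}, Proposition \ref{prop:encode} and Corollary \ref{cor:regular}.

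Suppose that $b$ exists. As $(F_D,\tau_D)$ has no self-paired orbits, there are two labelled one-vertex graphs that are respectively straight and twisted for the pair of regular orbits. If $(F_D,\tau_D)$ is realisable, then the lattices they represent have a common overlattice $\La$. The index of each in $\La$ is $|\La_x|$, so we may assume that $|\La_x|\leq b(n)$. By Lemmas \ref{lem:down} and \ref{lem:twist}, $\La_x\to F_D$ is a realisation of $(F_D,\tau_D)$. We could therefore decide whether $D$ is developable by examining all groups of order at most $b(n)$, contradicting Lemma \ref{lem:develop}.
\end{proof}

\bigskip
\section{Trees with fins}\label{sec:fins}

\begin{defn}(Trees with line fins)\\
Let $X$ be a locally finite tree, and let $\mathcal L$ be a set of bi-infinite lines in $X$ with only finitely many through each vertex. The associated \emph{tree with line fins} $\bfX$ is the square complex obtained by attaching a strip $L\times[0,1]$ to $X$ along $L\times\{0\}$ for each $L\in\mathcal L$. We call $\bfX$ \emph{$d$-regular} if $X$ is. The group $\Aut(\bfX)$ consists of the cubical automorphisms that preserve $X$. Restriction identifies it with the stabiliser of $\mathcal L$ in $\Aut(X)$. The quotient of $\bfX$ by a free uniform lattice is a \emph{finite graph with fins}, and is described by a finite graph together with finitely many immersed cycles.
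\end{defn}

Every universal group is the automorphism group of a tree with finite fins \cite[Proposition 4.5]{Shepherd}. To use lines instead, we first enlarge the paired group in a way that lets us keep track of realisability.

\begin{prop}\label{prop:lines}
Let $(F,\tau)$ be a paired group on $\Omega$, and let $d\geq3$. Suppose that $|K:K'|<d$ whenever $K<F$ and $K'$ is a maximal subgroup of $K$. Then one can algorithmically construct a finite graph with fins whose universal cover $\bfX$ is a $d$-regular tree with line fins, such that:
\begin{enumerate}
\item if $(F,\tau)$ is realisable, then $\Aut(\bfX)$ has a Bass--Kulkarni lattice;
\item otherwise, $\Aut(\bfX)$ contains an infinite sequence of free uniform lattices, no two of which have a common overlattice.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: two partitions that determine $F$.}
Let $F$ act diagonally on $S=(F\sqcup\{\infty\})\times\Omega$, where it acts on itself by left multiplication and fixes $\infty$. The orbits are the sets $S_O=\{\infty\}\times O$, for $O$ an orbit in $\Omega$, and the regular orbits $R_\omega=\{(f,f\omega)\mid f\in F\}$, for $\omega\in\Omega$. Call the fibres of the two coordinate projections \emph{rows} and \emph{columns}.

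We claim that a permutation of $S$ comes from $F$ if it maps rows to rows, maps columns to columns, and preserves each orbit. Indeed, it has the form $(\alpha,\beta)$, where $\alpha(\infty)=\infty$ and $\alpha(f)^{-1}\beta(\omega)=f^{-1}\omega$ for all $f\in F$ and $\omega\in\Omega$. So $\beta=\alpha(f)f^{-1}$ for all $f$, which says that $\beta\in F$ and that $\alpha$ is left multiplication by $\beta$.

\emph{Step 2: a finite tree.}
Let $Y_1$ be the rooted tree with leaf set $S\times\{1\}$ in which the children of the root are the rows, and the children of a row are its elements. Define $Y_2$, with leaf set $S\times\{2\}$, in the same way using columns. The group $F$ acts on both.

Suppose that a vertex $v$ has at least $d$ children. Then the children have an $F_v$-invariant partition into at least $2$ and at most $d-1$ parts. If $F_v$ is intransitive on them, take an orbit and its complement. Otherwise take the blocks given by a maximal subgroup of $F_v$ containing the stabiliser of a child. For each part with more than one element, insert a new vertex between $v$ and that part. Do this equivariantly over the orbit of $v$. The new vertices have fewer children than $v$ had, so after finitely many repetitions every non-leaf vertex has between $2$ and $d-1$ children. We keep the names $Y_1,Y_2$ for the resulting trees.

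Join the two roots by an edge to obtain a tree $Y^0$, whose non-leaf vertices have degrees between $3$ and $d$. Call the paths from $(s,1)$ to $(s,2)$, for $s\in S$, \emph{arcs}. They cover $Y^0$. Number the $F$-orbits of unoriented edges of $Y^0$ by $c=1,2,\dots$, and subdivide each edge in orbit $c$ with $2^c$ new vertices. Finally, attach new \emph{pendant} edges to every non-leaf vertex to bring its degree up to $d$. Call the result $Y$, and call its set of leaves $\hat\Omega$.

\emph{Step 3: the enlarged paired group.}
Let $\hat F$ be the group of automorphisms of $Y$ that preserve $Y^0$ and act on it as an element of $F$. It acts faithfully on $\hat\Omega$. Let $\hat\tau$ pair $S_O\times\{1\}$ with $S_{\tau O}\times\{2\}$ and $R_\omega\times\{1\}$ with $R_\omega\times\{2\}$, and let the orbits of pendant leaves be self-paired. We claim that $(\hat F,\hat\tau)$ satisfies Theorem \ref{thm:criterion}\ref{it:refine} if and only if $(F,\tau)$ is realisable.

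Let $H\to F$ be a realisation. Number the pendant edges at each vertex, and let $F$ act on $Y$ preserving these numbers. Let $C$ be generated by the automorphism that fixes $Y^0$ and cycles the pendant edges at every vertex in numerical order. Then $F\times C<\hat F$ has the same orbits as $\hat F$, so every $\hat\tau$-legally labelled graph reduces to $(F\times C,\hat\tau)$. This refinement is realised by $H\times C$.

Conversely, let $(F',\tau')$ be a refinement as in \ref{it:refine}, with realisation $H\to F'$. By Lemma \ref{lem:twist}, $F'$ is transitive on $R_\omega\times\{1\}$, so it surjects to $F$. It therefore has the same orbits as $\hat F$ on $S\times\{1,2\}$, with the same pairing, and the composite $H\to F$ realises $(F,\tau)$.

\emph{Step 4: the tree with fins.}
Let $l$ be a $\hat\tau$-legal labelling of the $|\hat\Omega|$-regular tree $T$, and let $U=U^{(l)}(\hat F)$. Take a copy $Y(x)$ of $Y$ for each $x\in VT$. For each edge $e$ from $x$ to $y$, glue the leaf $l(e)$ of $Y(x)$ to the leaf $l(\bar e)$ of $Y(y)$, and regard the gluing point as the midpoint of an edge. This produces a $d$-regular tree $X$. Each non-pendant leaf is an end of exactly one arc, and is glued to a non-pendant leaf. So the copies of the arcs join up to form a set $\mathcal L$ of bi-infinite lines, with at most $|S|$ through any vertex. Let $\bfX$ be the associated tree with line fins.

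An element $g\in U$ acts on $X$ by mapping $Y(x)$ to $Y(gx)$ through $l_{gx}\circ g\circ l_x^{-1}\in\hat F$. This embeds $U$ in $\Aut(\bfX)$. We show that every $g\in\Aut(\bfX)$ arises in this way.

The union of the lines is the union of the copies of $Y^0$, and $g$ preserves it. Its branch vertices are the copies of the original non-leaf vertices of $Y^0$, and they cut it into segments of two kinds. A segment inside one $Y(x)$ has $2^c$ interior vertices, where $c$ is the number of its edge orbit. A segment through a gluing point is made from an edge of $Y_1$ and an edge of $Y_2$, with numbers $c\neq c'$, so it has $2^c+2^{c'}$ interior vertices. Hence $g$ preserves the kind of each segment, and its number $c$ or its pair $\{c,c'\}$.

It follows that $g$ maps the branch vertices of each $Y(x)$ onto those of some $Y(x')$. The edge between the roots is an orbit by itself, and $Y_1$ and $Y_2$ contain segments of the first kind with different numbers, so $g$ does not interchange the two sides. On a segment of the second kind, $g$ therefore respects which end carries $c$ and which carries $c'$, so it respects the gluing point. The remaining gluing points are the midpoints of the edges that lie on no line. Thus $g$ maps $Y(x)$ to $Y(x')$ through an automorphism $\phi$ of $Y$ that preserves $Y^0$, each $F$-orbit of edges of $Y^0$, and the set of arcs.

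Since $\phi$ preserves the set of arcs, it induces the same permutation on the two copies of $S$. Since it preserves the edge orbits, this permutation preserves each orbit in $S$, and $\phi$ permutes the row vertices and permutes the column vertices. By Step 1 we have $\phi\in\hat F$. This holds at every $x$, so $g\in U$.

We have shown that $\Aut(\bfX)=U$. A subgroup acts properly and cocompactly on $\bfX$ if and only if it does so on $T$, and in both cases the free uniform lattices are the torsion-free ones. The two conclusions now follow from Step 3 and Theorem \ref{thm:criterion}. To obtain a finite graph with fins covered by $\bfX$, carry out the same gluing over a $\hat\tau$-legally labelled graph with two vertices and no loops. Every step of the construction is effective.
\end{proof}

The remaining theorems from the introduction follow quickly.

\begin{relines}
For every $d\geq3$ there is a $d$-regular tree with line fins $\bfX$ and an infinite sequence of free uniform lattices in $\Aut(\bfX)$, no two of which have a common overlattice.
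\end{relines}
\begin{proof}
Maximal subgroups of $2$-groups have index $2$. So Proposition \ref{prop:lines} applies to the paired group of Example \ref{exmp:two}, which is not realisable.
\end{proof}

\begin{reundec}
Fix $d\geq10$. Consider finite graphs with fins whose universal cover $\bfX$ is a $d$-regular tree with line fins. Neither of the following properties can be decided by an algorithm that takes such a graph as input.
\begin{enumerate}
\item Every two free uniform lattices in $\Aut(\bfX)$ have a common overlattice.
\item $\Aut(\bfX)$ has a Bass--Kulkarni lattice.
\end{enumerate}
\end{reundec}
\begin{proof}
Let $D$ be a partial Cayley graph. The group $F_D=V\rtimes P_0$ of Definition \ref{defn:FD} has a series of normal subgroups with factors of order $2$, $3$ or $9$. So each $K<F_D$ has a series of normal subgroups $1=K_0<\dots<K_m=K$ with factors of order at most $9$. If $K'$ is maximal in $K$, and $K_i$ is the first term not contained in $K'$, then $K=K'K_i$ and $|K:K'|\leq|K_i:K_{i-1}|\leq9$.

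We can therefore apply Proposition \ref{prop:lines} to $(F_D,\tau_D)$. By Proposition \ref{prop:encode}, the resulting $\bfX$ has both properties if $D$ is developable, and has neither property otherwise. The theorem follows from Lemma \ref{lem:develop}.
\end{proof}

\end{document}
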